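# One simple critical value suffices for the topological classification of indecomposable polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an indecomposable complex polynomial with at least one simple critical value is determined, up to topological equivalence, by its ramification data. The other critical values may be arbitrarily many and arbitrarily degenerate. The hypothesis cannot be dropped, however many critical values there are. More precisely, we find all connected components of the curve of polynomials that have prescribed ramification over fixed points and one further, moving, simple critical value.

## 1. Introduction

Polynomials $P,Q$ of degree $n$ are *topologically equivalent* if $\psi\circ P=Q\circ\psi'$ for orientation-preserving homeomorphisms $\psi,\psi'$ of $\mathbb C$. The *profile* of $P$ over $v$ is the partition of $n$ formed by the multiplicities of the roots of $P-v$. The *passport* is the collection of profiles over the finite critical values. A critical value is *simple* if its profile is $(2,1^{n-2})$. A polynomial of degree at least 2 is *indecomposable* if it is not a composition of two polynomials of degree at least 2.

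The topological classification of polynomials goes back to Lüroth, Clebsch and Hurwitz; see [LZ, Chapter 5]. Thom [Th] showed that every passport allowed by the Riemann–Hurwitz formula occurs. The remaining problem is to find how many classes share a passport. Zdravkovska [Zd] identified the classes with braid orbits of factorizations of an $n$-cycle.

### Previous results

The passport was known to determine the class in the following cases.

* At most one finite critical value is non-simple. This is covered by Wajnryb's work on covers with two special fibres [Wa].
* The passport has small defect (Khovanskii–Zdravkovska [KZ]). Roughly, the local degrees of the critical points over non-simple values must add up to at most $n+1$. In terms of the number $k$ of finite critical values, this covers $k\ge 3n/4$.
* Each fibre contains at most one critical point (Liu–Osserman [LO], for all rational functions).

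General irreducibility theorems for Hurwitz spaces need a number of simple branch points that grows with $n$. Kulikov [Ku] needs $3(n-1)$, which no polynomial has. Mullane [Mu] needs $n-3$ in genus zero, and allows only one fibre with several critical points. There are also classifications in small degree [EHZZ, Ko], for the exceptional monodromy groups [JZ], and recently for one infinite family of passports [Vl].

### New results

**Theorem A.** *Let $n\ge3$, and fix a passport with at least one simple critical value. If each of its partitions has greatest common divisor 1, the indecomposable polynomials with this passport form exactly one topological class. Otherwise there are no such polynomials.*

In group-theoretic terms, consider the minimal factorizations of an $n$-cycle with prescribed cycle types, one of them a transposition. Those that generate $S_n$ form at most one braid orbit.

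We prove more: it is enough to move the simple critical value. Fix a finite set $V\subset\mathbb C$ and partitions $\lambda=(\lambda_v)_{v\in V}$ of $n\geq 2$ with
$$\sum_{v\in V}\bigl(n-\ell(\lambda_v)\bigr)=n-2,$$
where $\ell$ is the number of parts. Let $\mathcal H(\lambda)$ be the set of polynomials with these profiles, modulo affine changes of the variable. Each has exactly one critical value $v_*\notin V$, and it is simple. The map $v_*:\mathcal H(\lambda)\to\mathbb C\setminus V$ is a finite covering. The topological class is constant on each connected component.

**Theorem B.**

1. *If $\gcd(\lambda_v)=1$ for all $v$, the indecomposable polynomials form exactly one connected component of $\mathcal H(\lambda)$. Otherwise there are none.*
2. *Two polynomials lie in the same component of $\mathcal H(\lambda)$ if and only if they can be written as $f\circ g$ and $f\circ\tilde g$, where $\deg f\ge1$ and $g,\tilde g$ are indecomposable with the same profile over each point of $f^{-1}(V)$.*

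**Corollary C.** *A polynomial of degree $n$ with more than $n/2$ finite critical values is determined topologically by its passport. The bound is sharp for every even $n\ge6$.*

**Proposition D.** *For every $k\ge3$ there are two indecomposable polynomials with $k$ finite critical values, the same passport and the same monodromy group $A_n$, which are not topologically equivalent.*

So the number of simple critical values needed to guarantee uniqueness is exactly one. We do not classify the passports that have no simple critical value.

### Method

We start from an idea of Gendron and Tahar [GT]. They encode a differential with one zero by a plane tree of polar domains. They then read monodromy as the motion of an edge joining two subtrees, which turn against each other like gears.

We apply this to the tree of polar domains of $dP/(P-v_0)$, which has many zeros. The simple critical point joins two trees, and moving it around $V$ is the gear motion. A second move lets the two gears exchange branches.

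The main new step is a descent lemma (§3): one gear can be shrunk to the tree of a monomial unless $P$ is a composition. The small gear is then used to rearrange the large one (§4 and §5).

We use the following standard facts [LZ]:

* Riemann's existence theorem and Thom's theorem.
* Decompositions of a polynomial correspond to block systems of its monodromy group.
* Topological classes are the connected components of the space of polynomials with a given passport.

We also use the connectedness theorem [Ha, FH]: *a subset of $\mathbb P^d$ defined by $c<d$ homogeneous equations is connected.*

## 2. Pairs of trees

Adding to $V$ a point with trivial profile removes finitely many points from $\mathcal H(\lambda)$ and does not change its components. So let $V=\{v_0,\dots,v_h\}$ with $h\ge1$. Fix an embedded star $\Sigma$ with centre $v_0$ and leaves $v_1,\dots,v_h$ in counterclockwise order.

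A *tree* will mean a finite plane tree with vertices coloured $0,\dots,h$, subject to two rules. Every edge joins a *black* vertex (colour 0) to a *white* one (any other colour). Around a black vertex the neighbours have colours $1,\dots,h$, repeated cyclically. The trees are exactly the preimages $R^{-1}(\Sigma)$ under polynomials $R$ whose critical values lie in $V$.

A *dart* is an oriented edge, and its *colour* is its image in $\Sigma$. Let $\iota$ reverse darts, and let $\rho$ send a dart to the next one counterclockwise at its tail. Then $\varphi=\rho\iota$ runs cyclically through all darts of a tree, following its contour.

The *branch* of a dart consists of its edge and everything beyond its head. Its *children* are the branches of the other darts leaving that head, in order. We write $|B|$ for the number of edges of a branch or tree. Isomorphisms preserve colours and the plane structure.

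A *state* is a pair of trees, each with a marked dart, the two marks having the same colour. There are two kinds of *moves*.

* A **slide** applies $\varphi$, or $\varphi^{-1}$, to both marks.
* A **switch** exchanges the branches of the marks $e,e'$ and reverses the marks. Formally, the set of darts and $\rho$ are unchanged, $\iota$ is conjugated by the transposition $(e\ e')$, and the new marks are the old $\iota e$ and $\iota e'$.

Moves are reversible, and each vertex keeps its darts. States related by moves are called *equivalent*.

Let $P\in\mathcal H(\lambda)$ with $v_*\notin\Sigma$. The graph $P^{-1}(\Sigma)$ has no cycles, $hn$ edges and $hn+2$ vertices, so it consists of two trees. Join $v_*$ by an arc $\gamma$ to the right-hand side of a dart of $\Sigma$. The two lifts of $\gamma$ from the critical point end on two darts. These lie in different trees, because $P^{-1}(\Sigma\cup\gamma)$ is connected. We obtain a state.

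By Riemann's existence theorem, every state with the right vertex degrees arises in this way, and it determines $P$ once $(v_*,\gamma)$ is given. Any two pairs $(v_*,\gamma)$ ending on the same side of the same edge are isotopic. So a state determines a component of $\mathcal H(\lambda)$.

**Lemma 2.1.** *Equivalent states determine the same component.*

*Proof.* A slide moves the endpoint of $\gamma$ to the next side of $\Sigma$. For a switch, push $v_*$ along $\gamma$ and across the edge. Over a small disc around $\gamma$, the map is a double cover on one component and injective on the others. The two lifts of the edge in the double cover meet at the critical point and are reconnected the other way. Afterwards $v_*$ lies on the right of the reversed dart. ∎

**Turning.** Suppose the marks have tails $u,u'$, with lists of branches $(X_1,\dots,X_p)$ and $(X_{p+1},\dots,X_{p+q})$, read from the marks. A switch followed by a slide changes the lists to $(X_2,\dots,X_{p+1})$ and $(X_{p+2},\dots,X_{p+q},X_1)$.

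By repeating this, *any $p$ cyclically consecutive terms of $(X_1,\dots,X_{p+q})$ can be made the branches at $u$, and the other $q$ terms the branches at $u'$*. The marks are then on the first terms of the two lists. We call this *turning*.

## 3. The descent lemma

### Local states

A *local state* $(T,e;B)$ consists of a tree $T$, a dart $e$ of $T$, and a branch $B$ whose root dart $x$ has the colour of $e$. Regard the tail $o$ of $x$ as a leaf, and mark $e$ and $x$.

*Local moves* are all moves except slides through $o$, that is, from $\iota x$ to $x$ or back. The tree not containing $o$ is the *probe*. After any local moves we can slide the mark back to $x$, obtaining an *equivalent* local state. A local state is *minimal* if no equivalent one has a smaller probe.

If $B$ is a sub-branch in a larger state or local state, its local moves are also moves of the larger one.

### Types

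Fix a tree $T$. The *type* $[d]$ of a dart $d$ of $T$ is its orbit under $\operatorname{Aut}T$. The maps $\rho,\iota$ act on types. For a type $t=[d]$, we write:

* $C(t)$ for the branch of $d$;
* $q(t)$ for the degree of the tail of $d$;
* $\pi(t)$ for the length of the $\rho$-orbit of $t$.

Then $\pi(t)$ divides $q(t)$. It is the least period of the sequence of isomorphism classes of the branches $C(\rho^jt)$.

A *$T$-labelling* of a tree or branch is a colour-preserving map $\theta$ from its darts to the types of $T$ that commutes with $\iota$ and $\rho$ and satisfies
$$\deg(\text{tail of }d)\ge q(\theta d).$$
At the root vertex $o$ of a branch, the conditions on $\rho$ and on the degree are omitted. A labelling is determined by its value on one dart. At each vertex other than $o$, the degree is divisible by $\pi(\theta d)$, where $d$ is any dart leaving it.

A branch is *$T$-regular of type $t$* if it has a $T$-labelling with value $t$ on the root dart. It is *exact* if moreover it is isomorphic to $C(t)$. The *lap* of type $t$ is the sequence $C(t),C(\rho t),\dots,C(\rho^{q(t)-1}t)$. It has $|T|$ edges in total.

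**Lemma 3.1.**

1. *A non-exact regular branch has a vertex whose children are exact and whose degree exceeds the corresponding degree in $T$. Consequently, a regular branch is exact if and only if it has at most $|T|$ edges.*
2. *In a $T$-labelled branch, if consecutive children of a vertex form a copy of the lap of type $t$, the first of them has type $t$. A sub-branch isomorphic to a non-exact regular branch of type $t$ also has type $t$.*
3. *Suppose $(T,e;B)$ is equivalent to $(R,d;Y)$, and $B$ is $T$-regular of type $[e]$. Then so is $Y$, and $R$ has a $T$-labelling with $d\mapsto[e]$.*

*Proof.* (1) Take the head of a minimal non-exact sub-branch. Its children are exact, so its degree exceeds the degree in $T$. Its children therefore include a whole lap, and the branch has more than $|T|$ edges.

(2) The children in question are exact by (1). So they are copies of the branches of successive darts $d,\rho d,\dots$ of $T$, where $[d]$ is the type of the first child. Their sizes add up to $|T|$, so these darts go exactly once around a vertex. The isomorphisms with the lap then assemble into an automorphism of $T$, and $[d]=t$. The second assertion follows because a non-exact branch contains a lap.

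(3) Label $T$ by $d\mapsto[d]$. Together with the labelling of $B$, this gives a map $\theta$ that agrees on the two marks. After a local slide or a switch, the same $\theta$ is still a labelling and still agrees on the marks. ∎

**Lemma 3.2 (descent).** *If $(T,e;B)$ is minimal, then $B$ is $T$-regular of type $[e]$.*

*Proof.* Let $u$ be the head of the root dart of $B$, and let $p=\deg u$. Take a counterexample with $|T|+|B|$ least, and then with $p$ least. Put
$$t=\iota[e],\qquad q=q(t),\qquad \pi=\pi(t),\qquad C_j=C(\rho^jt).$$
Let $B_1,\dots,B_{p-1}$ be the children of $B$, and let $B_p$ be the edge from $u$ to $o$.

*Step 1: the children are regular.* One slide puts the marks on the root of $B_1$ and on a dart of type $\rho t$. This smaller local state is minimal, so $B_1$ is regular of type $\rho t$. Labellings commute with $\varphi$, so sliding around $B_1$ brings the marks to the root of $B_2$ and a dart of type $\rho^2t$. Continuing, each $B_j$ with $j<p$ is regular of type $\rho^jt$.

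For each $1\le j\le p$ we can thus stop at the root of $B_j$ and turn. The cyclic list consists of $B_p$ followed by
$$L_j=(B_1,\dots,B_{j-1},\ C_j,\dots,C_{j+q-1},\ B_j,\dots,B_{p-1})=(X_1,\dots,X_{p+q-1}).$$
Each $X_l$ is $T$-regular of type $\rho^lt$. Any $p$ or $q$ consecutive terms of $L_j$ can be made the probe.

*Step 2: choice of an index.* If $p<q$, the probe $(C_1,\dots,C_p)$ is smaller than $T$. So $p\ge q$. Since $B$ is not regular, $\pi\nmid p$. In particular $p>q$.

There is an $i$ with $1\le i\le q-1$ and
$$C_i\not\cong C_{i+p}.\tag{1}$$
Otherwise, following the indices $p,2p,\dots$ modulo $q$ until they reach 0 would also give $C_p\cong C_0$, and $p$ would be a period. Fix such an $i$.

*Step 3: a second probe.* For any list $L_j$, turn so that the probe is $R=(X_i,\dots,X_{i+p-1})$. The other mark is then on the root of $Y=X_{i+p}$. By local moves in $Y$, pass to a minimal local state $(S,e^*;Z)$.

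We have $|S|\ge|T|$ by minimality of $(T,e;B)$. Also $|S|+|Z|=|R|+|Y|<|T|+|B|$, so $Z$ is $S$-regular of type $t^*=[e^*]$. Let $p^*$ be the degree of the tail of $e^*$. Lemma 3.1(3) gives
$$p^*\le p,\qquad X_{i+l}\text{ is $S$-regular of type }\rho^lt^*\ \ (0\le l<p),\qquad Y\text{ is $S$-regular of type }t^*.\tag{2}$$

*Step 4: $B_i$ is not $T$-exact.* Suppose it is. Apply Step 3 with $j=i+p-q+1$, which satisfies $i<j\le p$. Then $X_i\cong C_i$ and $Y=C_{i+p}$. Both have at most $|T|\le|S|$ edges. By (2), both are $S$-exact of type $t^*$. This contradicts (1).

*Step 5: we may assume $R=S$ and $Y=Z$ for $j=i$.* Apply Step 3 with $j=i$, and let $S_0,S_1,\dots$ be the branches of $e^*,\rho e^*,\dots$. The first $q$ terms of $R$ are $C_i,\dots,C_{i+q-1}$. They are $S$-exact because of their size, so $S_l\cong C_{i+l}$ for $0\le l<q$. Since $|S|\ge|T|$, it follows that $p^*\ge q$.

At the tails of the marks, the cyclic list is now
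$$B_p,\ B_1,\dots,B_{i-1},\ S_0,\dots,S_{p^*-1},\ Z,\dots$$
Turn so that $(S_0,\dots,S_{q-1})\cong T$ is the probe, and slide back over $B_{i-1},\dots,B_1$. Up to isomorphism this gives a local state $(T,e;B')$ equivalent to $(T,e;B)$, in which the head of $B'$ has degree $p^*$.

By Lemma 3.1(3) it is again a counterexample. Hence $p^*=p$, by (2) and the choice of $p$. Replace $B$ by $B'$. The data $T,e,p,i$ are unchanged, Steps 1 and 4 apply to $B'$, and now $R=S$ and $Y=Z$.

*Step 6: contradiction.* The tree $S$ now has a vertex $w$ of degree $p$ whose list of branches begins
$$C_i,\dots,C_{i+q-1},\ B_i.$$
This is a $T$-lap followed by a non-exact $T$-regular branch, both of type $\rho^it$.

The branch $Y$ is $S$-regular of type $t^*$ and $T$-regular of type $\rho^{i+p}t$. If it were $S$-exact, it would be isomorphic to $C_i$. It would then be $T$-exact by its size, contradicting (1).

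So $Y$ has a vertex $y$ as in Lemma 3.1(1), applied to $S$. Let $y^*$ be a corresponding vertex of $S$. The children of $y$ are $\deg y-1\ge\deg y^*$ consecutive terms of the periodically repeated list of branches at $y^*$.

Suppose $y^*\ne w$. Then one of these children contains a copy of $w$. The children of this copy are the terms of the cyclic list at $w$, with one term omitted. They include $B_i$ or, if that is the omitted term, the whole $T$-lap. By Lemma 3.1(2), some dart leaving this copy has $T$-type $\rho^it$. Its degree $p$ is therefore divisible by $\pi$, a contradiction.

Suppose $y^*=w$. Let $\pi^*$ be the least period of the list at $w$. It divides $p$ and $\deg y$, so $y$ has at least $p+\pi^*-1\ge2\pi^*-1$ children. There are two possibilities.

* Two children at distance $\pi^*$ are copies of $B_i$.
* We have $\pi^*=p$, there are exactly $2p-1$ children, and the middle one is $B_i$. Then the $T$-lap occurs just before the middle child and again at the end, at distance $p=\pi^*$.

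In both cases Lemma 3.1(2) gives two children at distance $\pi^*$ with $T$-type $\rho^it$. Hence $\pi\mid\pi^*\mid p$, again a contradiction. ∎

**Proposition 3.3.** *A state of an indecomposable polynomial is equivalent to a state in which one tree is the tree of a monomial $z^a+v$, with $a\ge1$ and $v\in V$.*

*Proof.* Let $T$ be a smallest tree occurring in any equivalent state, and let $K$ be the other tree of that state. Slide until the mark of $K$ starts at a leaf $o$. The mark of $T$ then also starts at a leaf, since otherwise turning would produce a smaller tree.

View $K$ as a branch rooted at $o$. By Lemma 3.2 it has a $T$-labelling, and this commutes with $\rho$ at $o$ too. Label $T$ by its own types. We get a map $\theta$ on all darts that commutes with $\rho,\iota$ and agrees on the two marks.

Identify the sheets of the polynomial with the darts that have the colour of the marks. The monodromy group is generated by certain words in $\rho,\iota$, together with the transposition of the marks. So the fibres of $\theta$ form a block system, and one block contains both marks. By indecomposability there is only one block.

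Thus $\operatorname{Aut}T$ is transitive on the sheets of $T$. The polynomial of $T$ is a Galois cover, hence a monomial up to an affine change of variable. ∎

## 4. Rearranging with a spare circle

Call a black vertex of degree $hp$ a *circle of perimeter $p$*. Picture its white neighbours as equally spaced points on it, at distance $1/h$. White vertices of degree at least 2 are *junctions*, and white leaves are *free points*. The perimeters are the parts of $\lambda_{v_0}$, that is, the residues of $dP/(P-v_0)$. Let $J$ be the number of junctions.

A *configuration* is a state in which one tree, the *spare*, is a circle without junctions. Up to slides, it is determined by the perimeter of the spare and by the other tree.

**Proposition 4.1.** *All configurations with the profiles $\lambda$ are equivalent in each of the following cases:*

* **(a)** *all perimeters are at least 2, and their greatest common divisor is 1;*
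* **(b)** *$h=1$, some perimeter is 1, and at least $J$ perimeters are at least 2.*

If $J=0$ there are just two circles and nothing to prove. Assume $J\ge1$.

A circle is *pendant* if it carries exactly one junction, and a *link* if it carries exactly two. The pendant circles and the spare are called *loose*. The junctions on a circle cut it into *arcs*.

### Two operations

Let the spare have perimeter $r$, and turn at a circle of perimeter $p$ in the other tree. This lets us *add $r$ to any one arc, and then subtract $r$ or $p$ from any one arc, provided it stays positive*. The length subtracted becomes the new spare. In the second case we say that the circle and the spare have been *exchanged*.

**Lemma 4.2.**

1. *The loose circles can be permuted arbitrarily.*
2. *The spare can be exchanged with any circle of smaller perimeter.*
3. *For a link with arcs $(\alpha,p-\alpha)$, we can replace $\alpha$ by any $\alpha'\in(0,p)$ congruent to it modulo $\gcd(p,r)$. If $r\nmid p$, the link can be exchanged with the spare. If $\alpha<r$, it can be exchanged keeping the arc $\alpha$.*

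*Proof.* Parts (1), (2) and the last sentence are immediate.

For the rest, let $(x,p+r-x)$ be the two arcs after the addition. A link $(x,p-x)$ with spare $r$ connects the values $x$ and $x+r$. A link $(x,r-x)$ with spare $p$ connects $x$ and $x+p$. So $x$ is connected to $x+r$ modulo $p+r$ whenever both are nonzero.

An orbit of this rotation is a cycle formed by one residue class modulo $\gcd(p,r)$. It stays connected if 0 is deleted. If $r\nmid p$, then $\gcd(p,r)<r$, so the class meets $(0,r)$ and the exchange is possible. ∎

The *contour* of a tree is the cyclic sequence of its darts with white tail, in the order given by $\varphi$ and spaced $1/h$ apart. Its length is the sum of the perimeters. Two positions have the same colour exactly when their distance is an integer. A pendant circle of perimeter $M$ occupies an open interval of length $M$ containing only free points.

A junction $w$ is *terminal*, with *base* $c$, if all its circles other than $c$ are pendant. Let their perimeters be $r_1,\dots,r_{b-1}$ in order, and let the spare have perimeter $r_0$.

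Switch at the dart from $c$ to $w$. One tree becomes a *flower*: the junction $w$ with petals $r_0,\dots,r_{b-1}$. In the other tree $K'$, a free point replaces $w$.

Now slide forward. The mark on the flower returns to $w$ after the distances
$$r_0,\quad r_0+r_1,\quad r_0+r_1+r_2,\ \dots\qquad(\text{indices modulo }b).\tag{3}$$
If at such a moment the mark on $K'$ is at a free point, we can slide back one step and switch. This attaches $w$ at that point, and the petal just traversed becomes the spare. We call this *rolling* $w$.

**Lemma 4.3.** *Suppose the loose circles do not all have the same perimeter. After permuting them, a terminal junction $w$ can be rolled onto any prescribed pendant circle $z$ not adjacent to $w$.*

*Proof.* Put a largest loose perimeter $M$ at $z$, and make the spare a smallest one, $r_0<M$. Let $I$ be the open interval of the contour of $K'$ occupied by $z$.

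Consecutive distances in (3) differ by at most $M$. If none of them lands in $I$, two consecutive ones land on its endpoints, and the step between them is a petal $r_j=M$. In that case interchange $r_0$ and $r_j$ beforehand. The first of these two positions advances by $M-r_0$, and so lands in $I$. ∎

### Proof of Proposition 4.1

Let $m$ be the least perimeter. In case (a), call a circle *exceptional* if its perimeter is not divisible by $m$. Such circles exist.

**Step 1. In case (a), we can make an exceptional circle loose.**

Suppose not. Consider the equivalent configurations, together with an exceptional circle $u$ and a branch $B$ leading from $u$ to a junction. Require that $B$ contain another exceptional circle, unless $u$ is the only one. Choose these data so that $B$ has as many junctions as possible.

By Lemma 4.2(2) we may assume that the spare has perimeter $m$; this does not affect the exceptional circles. Since $u$ is not pendant, some junction lies outside $B$. Let $w$ be such a junction farthest from $u$. It is terminal. We will move it into $B$, contradicting the choice of $B$.

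If the loose perimeters are not all equal, use Lemma 4.3. So assume they all equal $m$.

Suppose $u$ is the only exceptional circle. Then the contour length of $K'$ is prime to $m$, so (3) reaches every position with the colour of $w$. A pendant circle in $B$ has a free point of that colour, because $m\ge2$. So $w$ can be rolled into $B$.

Suppose instead that $B$ contains an exceptional circle. Detach the flower $F$ of $w$ and slide to the root of $B$. By local moves pass to a minimal local state $(S,e;Z)$. By Lemmas 3.2 and 3.1(3), both $F$ and $B$ have $S$-labellings.

The labelling of $F$ is onto the set of types, since its image is stable under $\rho$ and $\iota$. By the degree condition and the minimality of $m$, every circle of $S$ has perimeter $m$. Leaves correspond to leaves, so every circle of $S$ carries at most one junction.

If $S$ had a junction, each of its circles would carry exactly one, and we would have $\pi=hm$ at every circle. All perimeters in $B$ would then be divisible by $m$, which is false. So $S$ is a single circle of perimeter $m$. We have reached a configuration in which $Z$ contains $w$, all junctions of $B$, and an exceptional circle. This is the required contradiction.

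**Step 2. We can arrange that every circle carries at most two junctions.**

Call a configuration *good* if we are in case (b), or if some exceptional circle carries at most two junctions. By Step 1 we may start from a good configuration.

In a good configuration the loose perimeters can be made unequal, keeping it good and without changing the pattern of incidences between circles and junctions.

* In case (b) they are already unequal. Circles of perimeter 1 are loose, and at most $J-1$ circles are not loose.
* In case (a), suppose they all equal $r$. If $r>m$, exchange the spare with a circle of perimeter $m$. If $r=m$, there is an exceptional link, and we exchange it with the spare by Lemma 4.2(3).

So Lemma 4.3 is always available, and it preserves goodness.

If a circle carries three or more junctions, choose two of the corresponding branches. Move the junctions of one branch, farthest first, onto pendant circles of the other. This lowers the sum over all circles of $\max(0,\text{number of junctions}-2)$. Repeating, we reach a configuration in which every circle carries at most two junctions. We call it *thin*.

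The *shape* of a thin configuration is the plane tree whose inner vertices are the coloured junctions, whose inner edges are the links, and whose leaves are the pendant circles. Perimeters and arc lengths are forgotten.

**Step 3. Thin configurations with the same shape are equivalent.**

Take a link with arcs $(\alpha,p-\alpha)$. We claim that $\alpha$ can be changed to any $\alpha'\in(0,p)$ with $\alpha'-\alpha\in\mathbb Z$, leaving everything else unchanged.

Let the spare have perimeter $r$. Any other circle whose perimeter $r'$ is not divisible by $r$ can be made the spare, used on our link, and put back. So we can add $r$, or any such $r'$, to $\alpha$ modulo $p$, as long as we avoid 0.

These numbers generate $\mathbb Z/p$, because the perimeters have greatest common divisor 1. A finite connected Cayley graph stays connected when one vertex is deleted: some vertex is not a cut vertex, and the graph is vertex-transitive. This proves the claim.

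Orient each link of the shape, and normalize its forward arc to lie in $(0,1]$. The value is determined by the colours of its two junctions. Only the assignment of perimeters remains.

Any spare of perimeter at least 2 can now be exchanged with any link, keeping the normalization. In case (a), this and Lemma 4.2(1) give all permutations of the perimeters. In case (b), first put the circles of perimeter 1 at prescribed pendant places. This is possible because they are all loose and some larger circle is loose. Then permute the others in the same way.

**Step 4. All shapes are connected.**

Thin configurations are good. So in a shape we may move any terminal junction to any leaf not adjacent to it.

Suppose some junction has degree at least 3. Fix it, and number its branches. Move all other junctions into branches 2 and 3. We then build a prescribed chain in branch 1, one junction at a time. To free the next junction needed, move its descendants from whichever of branches 2 and 3 contains it to the other one. So all shapes are connected.

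Otherwise the shape is a path, described by a word of colours. Moving an end junction to the other end rotates the word. It remains to interchange the first two letters when they differ and $J\ge3$. This occurs only in case (a). Write the start of the path as
$$z-w-c-w'-c'-\cdots,$$
where $z$ is pendant, $c,c'$ are links, and the junctions $w,w'$ have different colours.

By Step 3 we may arrange that:

* the spare has perimeter $m$;
* the forward arc of $c$ from $w$ to $w'$ has length $m-\varepsilon$, with $0<\varepsilon<1$;
* the forward arc of $c'$ starting at $w'$ has length at least 1.

Roll $w$ through the distance $m$. It lands on $c'$, at distance $\varepsilon$ after $w'$. Now $w'$ is terminal with base $c'$. Roll it through the distance $m$. It lands on $z$, at distance $m-\varepsilon$ after $w$. The path now begins $c-w'-z-w-c'$, as required. ∎

## 5. Adding a trivial sheet

Let $R$ be a polynomial of degree $N$ with all critical values in $V$. Write $R^+$ for the component, in degree $N+1$, determined by the state $(R^{-1}(\Sigma),\Sigma)$. By sliding, the marks do not matter.

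The component $R^+$ contains the polynomials which, over a disc containing $V$ but not $v_*$, consist of $R$ and one unramified sheet. All discs containing $V$ are isotopic relative to $V$, so $R^+$ does not depend on $\Sigma$. In terms of monodromy, we append to the tuple of $R$ a transposition $(a\ \ N+1)$, for any sheet $a$.

**Proposition 5.1.** *If $R$ and $\tilde R$ have the same degree and the same profile over each $v\in V$, then $R^+=\tilde R^+$.*

*Proof.* We induct on $s=|V|$. We may assume that every point of $V$ is a critical value. For $s\le1$ the polynomials are isomorphic. For $s=2$, let $v_0$ be a value with at least as many critical points as the other, and apply Proposition 4.1(b). Now let $s\ge3$.

**Step 1: local replacement.** Let $D$ be a disc whose boundary misses $V$, with $W=V\cap D\ne V$. Suppose $\tilde R$ is obtained from $R$ by replacing the cover on one component of $R^{-1}(D)$ by another disc cover with the same profiles over $W$. We claim that $R^+=\tilde R^+$.

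Choose generating loops with those for $W$ last, and let $U$ be the set of sheets of that component. The two monodromy tuples differ only in the restrictions to $U$ of the permutations $\sigma_v$, $v\in W$. These restrictions have the same product $c$, a cycle on $U$. Append $\tau=(a\ \ N+1)$ with $a\in U$.

Call a braid on $W\cup\{v_*\}$ a *push* if it moves only $v_*$. By induction, some push takes the first tuple $((\sigma_v)_{v\in W},\tau)$, restricted to $U\cup\{N+1\}$, to a conjugate of the second. The conjugating permutation commutes with the full cycle $c\tau$, so it is a power of $c\tau$.

Such a conjugation is also realized by a push. Let $\beta$ be the full twist on $W\cup\{v_*\}$ times the inverse of the full twist on $W$. It is a push. The two twists commute. The first conjugates the whole tuple by $c\tau$, and the second conjugates the $\sigma_v$ by $c$. Since $c^{|U|}=1$, the push $\beta^{|U|}$ acts as conjugation by $(c\tau)^{|U|}=(c\tau)^{-1}$.

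So a push takes one restricted tuple exactly to the other. On the remaining sheets $\tau$ is trivial, so pushes act trivially there. This proves the claim.

**Step 2: transport.** A Dehn twist around a disc containing two points of $V$ changes $R$ by a sequence of local replacements, one for each component over the disc. These twists generate the pure braid group.

Write $V=\{v_1,\dots,v_s\}$. Let $Q$ be a polynomial with the given profiles over any distinct points $v'_1,\dots,v'_s$. Transport $Q$ by an orientation-preserving homeomorphism of $\mathbb C$ taking each $v_i'$ to $v_i$, and add a trivial sheet. By the preceding paragraph, the resulting component $\kappa(Q)$ does not depend on the homeomorphism. We must show that $\kappa$ is constant.

**Step 3: a connected parameter space.** We use critical points as coordinates, as in the study of the Lyashko–Looijenga map [LZ, Chapter 5]. Index the critical points by $I=I_1\sqcup\dots\sqcup I_s$ according to their values, and let $e_\alpha\ge2$ be the local degrees. Put $\nu=|I|$.

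For $x=(x_\alpha)\ne0$ with $\sum x_\alpha=0$, define
$$R_x(z)=\int_0^z\prod_{\alpha\in I}(\zeta-x_\alpha)^{e_\alpha-1}d\zeta,\qquad F_i=\prod_{\alpha\in I_i}(z-x_\alpha)^{e_\alpha},\qquad G_i=\prod_{\alpha\in I_i}(z-x_\alpha)^{e_\alpha-1}.$$
Let $X\subset\mathbb P^{\nu-2}$ be the set where, for each $i$, there is a constant $v_i(x)$ such that $F_i$ divides $R_x-v_i(x)$. Necessarily $v_i(x)=R_x(x_\alpha)$ for $\alpha\in I_i$.

The $i$-th condition says that $R_x'/G_i$ lies in the image of the linear map $A\mapsto(F_iA)'/G_i$ on polynomials. This map sends $z^l$ to a polynomial of degree $l+|I_i|-1$ with the nonzero constant leading coefficient $l+\deg F_i$. Reducing $R_x'/G_i$ by these polynomials leaves a remainder of degree less than $|I_i|-1$. Its coefficients are homogeneous polynomials in $x$, and the condition is that they vanish.

So $X$ is defined by $\nu-s<\nu-2$ homogeneous equations. It is therefore connected, and each irreducible component has dimension at least $s-2$.

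The values $v_i(x)$ are never all equal on $X$. Indeed, a polynomial with one critical value has one critical point, which would force $x=0$. So the differences of the $v_i$, which are forms of degree $N$, define a finite morphism $X\to\mathbb P^{s-2}$. By dimension, every component of $X$ maps onto $\mathbb P^{s-2}$. Hence the set $X^\circ$ where the $v_i(x)$ are distinct is dense in $X$.

On $X^\circ$ the $x_\alpha$ are distinct. Points in different sets $I_i$ have different values. If $b$ points in one $I_i$ coincide, then $R_x'$ vanishes there to order exactly $\sum(e_\alpha-1)$, while $R_x-v_i(x)$ vanishes to order at least $\sum e_\alpha$. This forces $b=1$.

Thus $R_x$ has exactly the prescribed profiles for $x\in X^\circ$. Up to affine changes in source and target, every polynomial with these profiles arises in this way.

**Step 4: constancy.** Fix $x^0\in X$. Surround the distinct numbers among the $v_i(x^0)$ by small disjoint discs. There are at least two discs.

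For $x\in X^\circ$ near $x^0$, the cover $R_x$ is isomorphic to $R_{x^0}$ outside these discs. Corresponding components over the discs contain the critical points with the same indices.

So if $x,x'\in X^\circ$ are both near $x^0$, then after a transport inside the discs, $R_x$ and $R_{x'}$ differ by local replacements. By Step 1, $\kappa(R_x)=\kappa(R_{x'})$. Therefore $\kappa$ extends to a locally constant function on the connected space $X$, and it is constant. ∎

## 6. Proofs of the main results

### Theorem B(1)

If $e=\gcd(\lambda_v)>1$, then $P-v=Q^e$. Here $\deg Q\ge2$, since $P$ has another critical value. So $P$ is decomposable.

Assume now that every $\gcd(\lambda_v)$ is 1. If some $\lambda_v$ has no part equal to 1, take that $v$ as the centre $v_0$ of $\Sigma$.

*Uniqueness.* By Proposition 3.3, a component consisting of indecomposable polynomials has a state in which one tree $T$ is the tree of a monomial.

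If $\lambda_{v_0}$ has no part 1, then $T$ is a single circle. Proposition 4.1(a) shows that there is only one such component.

Otherwise every $\lambda_v$ has a part 1. If $T\ne\Sigma$, its centre is its only vertex of some colour, and the other tree has an unramified vertex of that colour. Slide until the marks start at these two vertices. Turn so that the unramified vertex receives only branches of $T$. Its tree is then a copy of $\Sigma$. So the component has the form $R^+$, and it is unique by Proposition 5.1.

*Existence.* First, a configuration exists. If every $\lambda_v$ has a part 1, delete one such part from each, realize the result by Thom's theorem, and add a trivial sheet.

Otherwise all perimeters are at least 2. By the Riemann–Hurwitz condition there are $2+\sum_w(\deg w-1)$ circles, the sum being over the junctions. This is exactly the number needed to arrange the junctions in a chain and keep one spare. A circle of perimeter at least 2 can link junctions of any colours.

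Next, the polynomial $P$ of a configuration is indecomposable. Suppose $P=f\circ g$ with both degrees at least 2. A critical value of $f$ cannot be simple for $P$, so all critical values of $f$ lie in $V$. Thus $f^{-1}(\Sigma)$ is connected, and $g$ maps the spare onto it. The spare is unramified except over $v_0$, so $v_0$ is the only critical value of $f$. Then $\deg f$ divides every part of $\lambda_{v_0}$, a contradiction. ∎

### Theorem B(2)

Write $P=f\circ g$ with $g$ indecomposable. As above, the critical values of $f$ lie in $V$. Hence $g\in\mathcal H(\mu)$, where $\mu$ lists the profiles of $g$ over $f^{-1}(V)$.

Composition with $f$ gives a map $\mathcal H(\mu)\to\mathcal H(\lambda)$ lying over the finite covering $f:\mathbb C\setminus f^{-1}(V)\to\mathbb C\setminus V$. It therefore maps each component onto a component. By part (1), the component of $g$ consists of all indecomposable members of $\mathcal H(\mu)$. Its image is the component of $P$. ∎

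### Theorem A

Single out one simple critical value of each polynomial. By a homeomorphism of the target and Riemann's existence theorem, move the other critical values to a fixed set $V$, matching the profiles. Now apply Theorem B(1). ∎

### Corollary C

Let $k>n/2$. If no critical value were simple, Riemann–Hurwitz would give $n-1\ge2k$. A composition of polynomials of degrees $a,b\ge2$ has at most $a+b-2\le ab/2$ critical values. So the polynomial has a simple critical value and is indecomposable, and Theorem A applies. (The case $n=2$ is trivial.)

For even $n\ge6$, take $f(z^2)$ with $f$ generic of degree $n/2$. It has one simple critical value and $n/2-1$ values with profile $(2,2,1^{n-4})$. By Theorem A an indecomposable polynomial has the same passport, and the two are not equivalent. ∎

### Proposition D

The invariant used here is of the kind found by Zapponi [Za] for plane trees. A related parity invariant for isoresidual fibres appears in [CGPT].

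Let $l=2k-1$. Choose a prime $n=a_1+\dots+a_l$ with $0<a_1<\dots<a_l$. Consider the passport consisting of $(a_1,\dots,a_l)$ and $k-1$ copies of $(3,1^{n-3})$. It is realized by Thom's theorem. Every realization is indecomposable, since $n$ is prime. Its monodromy group is primitive, is generated by even permutations and contains a 3-cycle, so it is $A_n$ by Jordan's theorem.

Normalize $P=\prod(z-x_i)^{a_i}$. Then
$$\frac{P'}{P}=\frac{n\,Q^2}{\prod(z-x_i)},$$
with $Q$ monic of degree $k-1$. Put
$$\epsilon(P)=\frac{\prod_iQ(x_i)}{\prod_{i<j}(x_i-x_j)}.$$
This is well defined because the distinct multiplicities order the roots. Multiplying the residues of $P'/P$ gives
$$\epsilon(P)^2=(-1)^{l(l-1)/2}\,\frac{a_1\cdots a_l}{n^{l}}.$$
So $\epsilon$ is locally constant, and hence a topological invariant.

The right-hand side is not a rational square, because its $n$-adic valuation is odd. Some field automorphism of $\mathbb C$ therefore changes the sign of $\epsilon(P)$. Applied to the coefficients of $P$, it gives a polynomial with the same passport and the opposite invariant. ∎
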